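\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\n}{\boldsymbol{\nu}}
\parskip=\medskipamount

\begin{document}
\title{Quantized Criticality in Formal Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which power laws a probabilistic context-free grammar can produce in the mutual information between two symbols of running text. If the mutual information tends to zero with the separation $d$, then, on each residue class modulo a fixed period, it decays either exponentially or as $d^{-k}$ with $k$ an odd integer, $k\ge3$. Every such $k$ occurs, but only at the critical point where the mean sentence length is infinite. In long sentences of almost every weighted grammar, $k=3$. The same list of exponents holds for multiple context-free grammars, which include tree-adjoining and minimalist (Merge) grammars. These results address two questions raised by Lin and Tegmark, and show that the freely tunable exponent of their hierarchical model is not available asymptotically to any fixed grammar in these classes.
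\end{abstract}
\maketitle

\section{Introduction}
\label{IntroSec}

Correlations that fall off as a power of distance are the signature of a critical point in statistical physics. They are also seen in sequences as different as DNA \cite{peng} and English prose \cite{ebeling}. In physics, one learns as much from the value of the exponent as from the power law itself, since each mechanism allows only certain values. Which values does a grammar allow?

Lin and Tegmark \cite{lt} proved that the mutual information $I(d)$ between symbols a distance $d$ apart cannot decay as a power law in a probabilistic regular grammar. They also exhibited a recursive model in which it does, and concluded that probabilistic context-free grammars (PCFGs) can be critical. They left open a sharper criterion for which PCFGs are critical, and the extension to Merge grammars.

In their model, all symbols are rewritten in lockstep and the rewriting stops everywhere at once. The parse tree is therefore perfectly balanced. With binary branching and a parent-to-child transition matrix whose second eigenvalue is $\lambda$, the exponent is $4\log_2(1/|\lambda|)$, which can be any positive number. Lockstep rewriting also underlies Li's earlier expansion-modification systems \cite{li}, and balanced trees underlie recent work on learning and sampling in hierarchical languages \cite{cagnetta,kuhn}. A PCFG, however, has no global clock. It can imitate one for a bounded number of steps by labeling its nonterminals with their depth, but then its sentences have bounded length. In an unbounded derivation, each branch must decide for itself when to stop.

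Less is known about this situation. Nakaishi {\it et al.} \cite{nakaishi} found that real parse trees are far from balanced, and questioned on empirical grounds whether the argument of \cite{lt} applies to them. The closest exact results that we know concern single models. Menon, Gu and Movassagh \cite{menon} found a $d^{-3/2}$ spin correlation in the colored Motzkin chain, whose ground state is a superposition of bracket strings, and Goldsborough {\it et al.} \cite{goldsborough} computed mean leaf-to-leaf distances in uniformly random binary trees.

Here we treat all PCFGs at once, with no assumption of irreducibility, aperiodicity or unambiguity. We find that the possible exponents of $I(d)$ are exactly $3,5,7,\dots$, and that passing to Merge grammars adds no new ones. For comparison, the measured curves in \cite{lt} are likened there to a power law with exponent $1/2$. Our tools are classical: counting subtrees in the manner of Aldous \cite{aldous}, and the singularity analysis of polynomial systems \cite{drmota,fs}. The main new step is to show that the leading singularity, which would give $I\sim1/d$, always cancels.

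Section~\ref{UpperSec} states the classification and explains where it comes from. Section~\ref{ExampleSec} constructs a grammar for each allowed exponent and shows that $3$ is the generic one. Section~\ref{DiscussionSec} discusses the consequences. The full proofs are in the appendices.

\section{Context-free implies $d^{-3}$ or faster}
\label{UpperSec}

A PCFG has finitely many letters, nonterminals and rules, and rewrites each nonterminal independently. We take it to be {\it consistent}, meaning that a derivation from the start symbol $S$ terminates with probability one, and we exclude the trivial case where the sentence is always empty. We call it {\it critical} if its mean sentence length is infinite.

As in \cite{lt}, we measure correlations with a sliding window. Concatenate independent sentences into a text $X_1X_2\cdots$, and let
\begin{equation}
P_d(a,b)=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\Pr(X_i=a,\,X_{i+d}=b).
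\label{PdEq}
\end{equation}
Both marginals of $P_d$ equal the vector $\m$ of letter frequencies. We write $C_d(a,b)=P_d(a,b)-\mu_a\mu_b$ for the covariance and $I(d)$ for the mutual information of $P_d$, in nats. By Pinsker's inequality and continuity, $I(d)\to0$ if and only if $\mat C_d\to0$. In that case a Taylor expansion gives
\begin{equation}
I(d)=\frac12\sum_{ab}\frac{C_d(a,b)^2}{\mu_a\mu_b}+O(\|\mat C_d\|^3),
\label{TaylorEq}
\end{equation}
where the sum, over letters of nonzero frequency, is the rational mutual information of \cite{lt}.

{\bf Theorem 1}: For any consistent PCFG, the limit (\ref{PdEq}) exists, and there is a period $q\ge1$ such that $I(d)$ converges along each residue class of $d$ modulo $q$. Suppose that $I(d)\to0$. Then:
\begin{enumerate}
\item[(a)] If the grammar is not critical, $I(d)$ is exponentially small in $d$.
\item[(b)] In every case, $\mat C_d=O(d^{-3/2})$ and $I(d)=O(d^{-3})$.
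\item[(c)] On each residue class, either $I(d)$ is exponentially small or
\begin{equation}
I(d)=c\,d^{-k}\,[1+O(1/d)]
\end{equation}
with $c>0$ and $k\in\{3,5,7,\dots\}$. A power law occurs on some class if and only if $\sum_d\mat C_dz^d$ has a branch point on the unit circle.
\end{enumerate}

The mechanism is easiest to see for a critical grammar in Chomsky normal form, with rules $A\to BC$ and $A\to a$. Let $F_A(z)$ be the generating function of the length of the string derived from $A$, and let $\nu_A$ be the number of $A$-nodes per letter of text. Any two letters of a sentence have a last common ancestor, where a rule $A\to BC$ sends the first letter into $B$ and the second into $C$. Their separation is one, plus the distance from the first letter to the end of $B$, plus the distance from the start of $C$ to the second letter. The two distances come from independent subtrees, so that (Appendix~\ref{ProofApp})
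\begin{equation}
\mat P(z)\equiv\sum_{d\ge1}\mat P_dz^d=z\,\mat R(z)^t\,\mat Q\,\mat L(z),
\label{PairEq}
\end{equation}
where $Q_{BC}=\sum_A\nu_A\,p(A\to BC)$. Conditioning on the first rule used in each subtree gives
\begin{equation}
\mat L=(1-\mat M_L)^{-1}\mat E,\qquad \mat R=(1-\mat M_R)^{-1}\mat E,
\label{ResolventEq}
\end{equation}
with $E_{Aa}=p(A\to a)$ and
\begin{equation}
\begin{split}
(M_L)_{AB}&=\sum_C\big[p(A\to BC)+p(A\to CB)F_C\big],\\
(M_R)_{AB}&=\sum_C\big[p(A\to CB)+p(A\to BC)F_C\big].
\end{split}
\end{equation}

Suppose for the moment that all rules have positive probability. At $z=1$, both matrices reduce to the mean offspring matrix $\mat M$, whose leading eigenvalue is $1$. Near that point, each $F_C$ is a power series in
\begin{equation}
s\equiv\sqrt{1-z},
\end{equation}
and $\mat L$ and $\mat R$ have simple poles in $s$. Thus $\mat P(z)$ is a series in $s$ starting at $s^{-2}$. That first term gives the constant $\mu_a\mu_b$, and the other even powers are polynomials in $z$. An odd power $s^{2n-1}$ contributes a multiple of $d^{-n-1/2}$ to the covariance.

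The dangerous term is $s^{-1}$, which would give $\mat C_d\sim d^{-1/2}$. But the poles of $\mat L$ and $\mat R$ describe letters deep inside a large subtree, and such letters have distribution $\m$. Subtracting the mean therefore removes both poles. The covariance is left with $s,s^3,s^5,\dots$, and squaring in equation~(\ref{TaylorEq}) gives $k=3,5,7,\dots$. In the appendices, an averaging argument establishes the same cancellation for arbitrary grammars and at every point of the unit circle.

{\bf Corollary}: If $I(d)\to0$ for a consistent PCFG, then its covariances are absolutely summable. Hence its power spectrum is bounded, and the number of occurrences of a letter in a sliding window of length $n$ has variance $O(n)$.

One might hope to escape this conclusion by allowing phrases to move. In a {\it multiple context-free grammar} (MCFG) \cite{seki}, each nonterminal produces a tuple of strings. A rule assembles the parent's tuple from letters and from the strings of its children, in any order, using each child string at most once. For instance,
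\begin{equation}
A(x_1y_1,\;x_2y_2)\leftarrow B(x_1,x_2)\,C(y_1,y_2)
\end{equation}
creates crossing dependencies. The start symbol produces a single string, and rules are again chosen independently. Tree-adjoining grammars and minimalist grammars, the standard formalization of Merge, can both be converted into MCFGs \cite{vijay,michaelis}. The following theorem applies to any assignment of probabilities to the converted rules that makes derivations terminate.

{\bf Theorem 2}: Theorem 1 holds for every consistent probabilistic MCFG.

A PCFG is an MCFG whose tuples have length one, so it is Theorem 2 that we prove in Appendices~\ref{WindowApp}--\ref{ProofApp}.

\section{Power laws from critical grammars}
\label{ExampleSec}

We now show that nothing can be removed from this list of exponents. We repeatedly use the transfer theorem \cite[Ch.~VI]{fs} in the following form. Let a function be analytic on the closed unit disk except at $z=1$, where it is a convergent Laurent series in $s$ with a pole of order at most two. Then its $d$-th coefficient equals the coefficient of $s^{-2}$, plus a remainder. If the first odd term of the series is $Bs^{2n-1}$, the remainder is
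\begin{equation}
\frac{B}{\Gamma(\frac12-n)}\,d^{-n-1/2}+O(d^{-n-3/2}).
\label{TransferEq}
\end{equation}
If there is no odd term, the remainder is exponentially small.

\subsection{A simple critical grammar}
\label{SimpleSec}

Take the binary model of \cite{lt} and replace its global clock by a coin toss at each node. The nonterminals are $A_y$ with $y=\pm1$. With probability $1/2$, $A_y$ produces two children, whose labels are independent with mean $\lambda y$, where $0<|\lambda|<1$. Otherwise it emits a letter $X=\pm1$ with mean $\eta y$, where $0<\eta<1$.

The length generating function obeys $F=z/2+F^2/2$, so $F=1-s$ and the grammar is critical. If $\mat G$ is the transition matrix of the labels, then $\mat M_L=\mat M_R=(1-s/2)\mat G$, and $\n$ is uniform with total mass $2$. The vector $\mat y$ of labels satisfies $\mat G\mat y=\lambda\mat y$ and $\mat y^t\mat Q\mat y=\lambda^2$. Applied to the observable $X$, both $\mat L$ and $\mat R$ give $\eta\mat y/(2-2\lambda+\lambda s)$. By equation~(\ref{PairEq}), the correlation $c_d=\langle X_iX_{i+d}\rangle$ satisfies
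\begin{equation}
\sum_{d\ge1}c_dz^d=\frac{\eta^2z}{(\theta+s)^2},\qquad\theta\equiv\frac{2(1-\lambda)}{\lambda}.
\label{SimpleEq}
\end{equation}
The coefficient of $s$ is $-2\eta^2/\theta^3$. Since $P_d(a,b)=(1+ab\,c_d)/4$, we have $I\sim c_d^2/2$, and so
\begin{equation}
I(d)\sim\frac{\eta^4}{128\pi}\left(\frac{\lambda}{1-\lambda}\right)^{6}\frac1{d^{3}}.
\end{equation}
On a balanced tree, $\lambda$ sets the exponent. Here it sets only the amplitude.

\subsection{Further generalization: every odd exponent}

The amplitude of $c_d$ has the sign of $\lambda$, which lets us arrange cancellations.

{\bf Theorem 3}: For every odd $k\ge3$, there is a PCFG on two letters with $I(d)\sim c\,d^{-k}$ and $c>0$. There are also critical PCFGs for which $I(d)$ is nonzero but exponentially small.

To prove this, let $k=2n+1$ and give each nonterminal $n$ labels $y_1,\dots,y_n$, inherited independently with parameters $\lambda_1,\dots,\lambda_n$. Let the emitted letter have mean $\sum_i\eta_iy_i$, with $\sum_i|\eta_i|<1$. Different labels are uncorrelated, so the calculation above gives
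\begin{equation}
\sum_{d\ge1}c_dz^d=z\sum_{i=1}^n\frac{\eta_i^2}{(\theta_i+s)^2}.
\label{ManyEq}
\end{equation}
Every real $\theta_i$ with $|\theta_i|>4$ corresponds to an admissible $\lambda_i=2/(2+\theta_i)$. The odd part of equation~(\ref{ManyEq}) is
\begin{equation}
-2z\sum_{j\ge0}(j+1)\,s^{2j+1}\sum_i\eta_i^2\,\theta_i^{-2j-3}.
\end{equation}
Choose distinct $t_1,\dots,t_n\in(0,1/16)$ and put $w_i=\prod_{l\ne i}(t_i-t_l)^{-1}$. By Lagrange interpolation, $\sum_iw_it_i^j$ is $0$ for $0\le j\le n-2$ and $1$ for $j=n-1$. Now set
\begin{equation}
\theta_i=\mathrm{sgn}(w_i)\,t_i^{-1/2},\qquad\eta_i^2=\epsilon\,|w_i|\,|\theta_i|^3,
\end{equation}
with $\epsilon>0$ small. Then $\eta_i^2\theta_i^{-2j-3}=\epsilon w_it_i^j$, so the first odd term is $-2n\epsilon\,s^{2n-1}$. Equation~(\ref{TransferEq}) gives $I(d)\sim c\,d^{-(2n+1)}$.

For the second claim, take $n=2$, $\theta_2=-\theta_1$ and $\eta_2=\eta_1\ne0$. Then equation~(\ref{ManyEq}) is a rational function of $z$, whose only pole $z=1-\theta_1^2$ lies outside the unit disk. This completes the proof.

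\subsection{Further generalization: long sentences of generic grammars}

In running text, a power law requires tuning to the critical point. There is another natural experiment, in which we slide the window along a single sentence conditioned to have length $\ell$, and let $\ell\to\infty$ before $d\to\infty$. This makes sense for any weighted grammar, where the probability of a tree of the given length is proportional to the product of its rule weights. The conditioning does the tuning for us.

{\bf Theorem 4}: Consider grammars in Chomsky normal form on fixed sets of at least two nonterminals and at least two letters, with a positive weight on every rule. As $\ell\to\infty$, the expected window frequencies in a sentence of length $\ell$ converge to those of the text of a critical PCFG. In this limit,
\begin{equation}
I(d)=\frac{1}{8\pi d^3}\sum_{ab}\frac{B_{ab}^2}{\mu_a\mu_b}+O(d^{-4}),
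\label{GenericEq}
\end{equation}
where $\mat B$ is the coefficient of $s$ in equation~(\ref{PairEq}). The matrix $\mat B$ is nonzero for Lebesgue-almost all weights.

The proof is in Appendix~\ref{LongApp}. In particular, $k=3$ with probability one whenever the weights are drawn from a density, such as the log-normal density used in DeGiuli's random language model \cite{degiuli}.

\subsection{Grammars that copy}
\label{CopySec}

Theorem 2 fails as soon as a rule may use a child string twice, as in the parallel MCFGs of \cite{seki}. Fix $\beta>1$. Use the rule $S(xx)\leftarrow S(x)$ with probability $2^{-\beta}$, and otherwise emit a fair sign. A sentence is then a constant string, whose length $\ell$ has a tail $\Pr(\ell>d)$ of order $d^{-\beta}$. Different sentences are uncorrelated, so the renewal-reward theorem gives
\begin{equation}
c_d=\frac{\E\max(\ell-d,0)}{\E\,\ell}.
\end{equation}
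Hence $I(d)$ lies between two constant multiples of $d^{-2(\beta-1)}$, and every positive exponent is possible.

\section{Discussion}
\label{DiscussionSec}

Our results give the following answers to three questions about criticality in formal languages.
\begin{enumerate}
\item {\it Which context-free grammars produce power laws?} Only those with infinite mean sentence length. Among these, provided that $I(d)\to0$, they are exactly the ones whose covariance generating function is branched on the unit circle. The assertion of \cite{lt} that a PCFG can produce a power law is thus true for a fixed finite grammar, but only with $k=3,5,7,\dots$.
\item {\it Does Merge help?} Not for this statistic. Rearranging phrases leaves the list of exponents unchanged. Copying them, or stopping them with a shared clock, makes the exponent continuous.
\item {\it What does a measured exponent rule out?} A source whose $I(d)$ tends to zero more slowly than $d^{-3}$ is not the text of any probabilistic MCFG. The two-point test that \cite{lt} applied to Markov models therefore also excludes context-free and mildly context-sensitive models of this kind.
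\end{enumerate}

These statements are asymptotic. A PCFG with depth-labeled nonterminals can imitate a balanced tree up to separations of order $D$ with $O(\log D)$ nonterminals, so a fit over a finite range does not exclude large grammars. The statements also depend on the sampling convention. We have not treated pairs of letters that are conditioned to lie in the same sentence of a noncritical grammar, and Theorem 4 does not cover grammars with vanishing weights. It would be interesting to know how many nonterminals are needed to imitate a given exponent over a given range.

\appendix

\section{Window statistics}
\label{WindowApp}

\subsection{Normal form and notation}

A rule of an MCFG gives one {\it template} for each string of the parent. A template is a sequence of {\it items}, each of which is a letter or a variable naming one string of one child.

We may assume that every template is nonempty, every child string is used exactly once, and every nonterminal is reachable. To arrange this, first label each node with the set of its strings that are used in the sentence, and delete the other strings. This label is determined from above, so no probabilities change. Next, label each node with the set of its strings that come out empty, and condition on this label. This multiplies the probability of a rule by the probabilities of the children's labels and divides it by that of the parent's label. Finally, delete empty strings, nodes with no strings left, and unreachable nonterminals. The result is a consistent MCFG that generates the nonempty sentences with their conditional probabilities, and hence the same text.

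A {\it slot} $\sigma$ is a nonterminal together with a position in its tuple. A {\it strand} is the string in a given slot at a given node of a derivation. The strands of a sentence are nonempty intervals, and they form a tree under substitution. We write $w_\sigma$ for the strand in slot $\sigma$ at the root of a fresh derivation. For a set $U$ of slots of one nonterminal, let $|w_U|$ be the total length of these root strands, and let $F_U(z)=\E z^{|w_U|}$, with $F_\emptyset=1$. Conditioning on the first rule gives the polynomial system
\begin{equation}
F_U(z)=\sum_{\rm rules}p\;z^{e}\prod_iF_{U_i}(z),
\label{SystemEq}
\end{equation}
where $e$ counts the letters in the templates of $U$, and $U_i$ is the set of slots of child $i$ that these templates name. For $0\le z\le1$, the $F_U$ are its least nonnegative solution.

Let $N_{\sigma\tau}$ be the expected number of variables of slot $\tau$ in the template of $\sigma$, and let $r$ be the largest number of items in a rule. We say that an interval in a sentence is {\it owned} by the lowest strand containing it. For a function $\gamma$ on words of length $m$, let $h_\sigma(\gamma)$ be the expected sum of $\gamma$ over the length-$m$ intervals owned by $w_\sigma$. There are at most $mr$ such intervals, because each is a template letter or covers a boundary between consecutive items.

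\subsection{Counting strands}

Let $Y$ be either the whole text or a root strand. The {\it offset} $t$ of a strand in $Y$ is the number of letters of $Y$ that precede it and are not generated by the subtree of its node. The offset is determined by what lies outside that subtree, and the subtree is independent of the outside given its root nonterminal. The full number of preceding letters lies between $t$ and $t+\ell$, where $\ell$ is the number of letters that the subtree generates.

Let $K^Y_\tau(x)=\E\sum x^t$, summed over the strands of slot $\tau$ in $Y$. There is a constant $c_0$, depending only on the grammar, such that
\begin{equation}
K^Y_\tau(x)\le c_0\,\E\sum_{j=1}^{|Y|}x^{j-1},\qquad\tfrac12\le x\le1.
\label{CountEq}
\end{equation}
Indeed, fix one finite derivation from the nonterminal of $\tau$, with probability $p_0>0$ and $\ell_0$ letters. Two nodes whose subtrees both equal this derivation cannot be nested, so their $\tau$-strands start at different positions. Hence $p_0x^{\ell_0}K^Y_\tau(x)\le\E\sum_jx^{j-1}$.

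\subsection{The noncritical case}

Suppose that a sentence $W$ has finite mean length. Taking $Y=W$ and $x=1$ in equation~(\ref{CountEq}) shows that a derivation has finitely many nodes on average. Since every nonterminal is reachable, the mean offspring matrix has spectral radius less than one. By the implicit function theorem, $F_S$ is analytic at $z=1$, and by Pringsheim's theorem its radius of convergence exceeds one.

The renewal-reward theorem shows that the limit (\ref{PdEq}) exists and that
\begin{equation}
\sum_{d\ge1}P_d(a,b)z^d=\frac1{\E|W|}\left[D_{ab}(z)+\frac{zR_a(z)L_b(z)}{1-F_S(z)}\right].
\end{equation}
Here $D_{ab}$, $R_a$ and $L_b$ are the expected sums of $z^{j-i}$, $z^{|W|-i}$ and $z^{j-1}$ over positions with $W_i=a$ and $W_j=b$, with $i<j$ in $D_{ab}$. All three are analytic in a disk of radius greater than one. The zeros of $1-F_S$ on the unit circle are simple, and they are the $q$-th roots of unity, where $q$ is the greatest common divisor of the sentence lengths. Thus $\mat P_d$ is a $q$-periodic sequence plus an exponentially small one. This proves Theorem 2 for noncritical grammars. From now on the grammar is critical.

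\subsection{The critical case}

{\bf Lemma 1}: There is a vector $\n\ge0$ with $\n\mat N=\n$ such that, for every function $\gamma$ on words of length $m$, the average of $\E\gamma(X_i\cdots X_{i+m-1})$ over $i\le n$ converges to
\begin{equation}
\langle\gamma\rangle=\sum_\sigma\nu_\sigma h_\sigma(\gamma).
\label{DensityEq}
\end{equation}

{\it Proof.} Let $K_\tau$ refer to the whole text. By equation~(\ref{CountEq}), $(1-x)K_\tau(x)$ is bounded as $x\uparrow1$. To see that it converges, split $K_\tau$ according to which other strands of the same node precede the given one. The offset of a child strand is the offset of its parent strand, plus the template letters and the strands of sibling nodes that precede it. These are determined by the parent's class in our splitting, the rule and the variable. The parts of $K_\tau$ are therefore the least nonnegative solution of a finite linear system. Its coefficients are polynomials in $x$ and the $F_U(x)$, and its source term $1/(1-F_S(x))$ counts the sentences.

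By the Tarski--Seidenberg theorem, these least solutions are semialgebraic in $x$. A bounded semialgebraic function of one variable has one-sided limits \cite{bcr}. So we may define $\nu_\tau=\lim_{x\uparrow1}(1-x)K_\tau(x)$.

The offset of a child strand lies between $t$ and $t+\ell$, where $t$ and $\ell$ refer to its parent strand. Since $\ell$ is finite almost surely, $x^\ell\to1$, and independence gives
\begin{equation}
K_\tau(x)=\frac{\delta_{\tau S}}{1-F_S(x)}+\sum_\sigma K_\sigma(x)\,[N_{\sigma\tau}+o(1)].
\end{equation}
Criticality means that $(1-x)/(1-F_S(x))\to0$, so $\n=\n\mat N$.

Now take $0\le\gamma\le1$ and sort the windows by their owners. In the same way,
\begin{equation}
\begin{split}
\sum_i x^{i-1}&\,\E\gamma(X_i\cdots X_{i+m-1})\\
&=\sum_\sigma K_\sigma(x)\,[h_\sigma(\gamma)+o(1)]+\Delta(x).
\end{split}
\end{equation}
The term $\Delta$ comes from windows that cross the end of a sentence, and is at most $mx^{-m}/(1-F_S(x))$. After multiplication by $1-x$, the right side tends to $\sum_\sigma\nu_\sigma h_\sigma(\gamma)$. By the Hardy--Littlewood Tauberian theorem, Abel convergence of a nonnegative sequence implies convergence of its averages to the same limit. Linearity extends the result to all $\gamma$. $\square$

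The averages $\langle\cdot\rangle$ are shift invariant, so they define a stationary process. Let $V$ be the set of slots with $\nu_\sigma>0$. Since
\begin{equation}
\nu_\sigma(\mat N^n)_{\sigma\tau}\le\nu_\tau,
\label{BoundedEq}
\end{equation}
every descendant of a slot in $V$ is in $V$, and the powers of $\mat N$ are bounded on $V$. The restriction to $V$ is what will spare us the nested square roots that reducible grammars can otherwise have.

\section{Square-root singularities}
\label{RootApp}

Call a function analytic in the open unit disk {\it tame} if, for some $q$, it has the following two properties. It continues analytically through every point $\zeta$ of the unit circle with $\zeta^q\ne1$. Near every $\zeta$ with $\zeta^q=1$, it is a convergent power series in $s_\zeta=\sqrt{1-z/\zeta}$. Sums and products of tame functions are tame.

The next lemma adapts the proof of the Drmota--Lalley--Woods theorem \cite{drmota,fs} to our reducible, possibly periodic system.

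{\bf Lemma 2}: If $U\subseteq V$, then $F_U$ is tame. In particular, for $\sigma\in V$ and $x\uparrow1$,
\begin{equation}
\Lambda_\sigma(x)\equiv\E\sum_{j=1}^{|w_\sigma|}x^{j-1}=\frac{1-F_\sigma(x)}{1-x}=O\big((1-x)^{-1/2}\big).
\label{MassEq}
\end{equation}

{\it Proof.} Equation~(\ref{SystemEq}) describes a branching process whose types are the nonempty sets $U\subseteq V$, and which dies out almost surely. Each generation has no more individuals than strands. So by equation~(\ref{BoundedEq}), its mean matrix has bounded powers. Split the types into strongly connected classes. Each class has spectral radius at most one. No class of radius one can be reached from another such class, since the powers would then be unbounded.

We induct from the bottom class upward. Let $\mat M$ be the mean matrix within the current class. Write the equations of this class as $\mat y=\Phi(z,\mat y)$, with the lower classes substituted. Let $\mat J(z)$ be the Jacobian in $\mat y$ at the solution. The $F_U$ are continuous and bounded by one on the closed disk, so $|\mat J(z)|\le\mat M$ entrywise.

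If $\mat M$ has spectral radius less than one, $1-\mat J(\zeta)$ is invertible for every $|\zeta|=1$. Near $\zeta$, the solution is then an analytic function of $z$ and of the lower $F_U$. Hence it is tame, and it is analytic on the closed disk if the lower $F_U$ are.

Suppose that the radius is one. All classes below have smaller radius, so $\Phi$ is analytic for $z$ in the closed disk. Some rule has two children in the class. Otherwise $\mat M$ would be an irreducible substochastic matrix of radius one, hence stochastic, and the process would never die out.

Let $\mat u,\mat v>0$ be the right and left Perron vectors of $\mat M$. Near $z=1$, put $\mat y=\mat 1-\xi\mat u+\mat y_\perp$ with $\mat v\cdot\mat y_\perp=0$. Since $1-\mat M$ is invertible on the vectors orthogonal to $\mat v$, the equations in those directions determine $\mat y_\perp=O(|z-1|+|\xi|^2)$ as an analytic function of $z$ and $\xi$. The remaining equation is
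\begin{equation}
a_1(z-1)+a_2\xi^2=O\big(|z-1|^2+|\xi||z-1|+|\xi|^3\big),
\end{equation}
with $a_1=\mat v\cdot\partial_z\Phi$ and $a_2=\frac12\mat v\cdot\partial_y^2\Phi[\mat u,\mat u]$. We have $a_1>0$ because the class produces letters, directly or through lower classes. We have $a_2>0$ because of the rule with two children. Solving gives $1-z=(a_2/a_1)\xi^2+O(\xi^3)$, an analytic function of $\xi$. Therefore $\xi$ is an analytic function of $\sqrt{1-z}$ with nonzero linear term, the sign being fixed by $\xi>0$ for real $z<1$.

At any other $\zeta$ on the circle, the solution is analytic if $1-\mat J(\zeta)$ is invertible. If it is not, $\mat J(\zeta)$ has spectral radius one, and the Perron--Frobenius theorem forces $|\mat J(\zeta)|=\mat M$. The rule with two children contributes to $\mat J$ a term with a factor $F_U(\zeta)$, for some $U$ in the class. So $|F_U(\zeta)|=1$, which means that $\zeta^{|w_U|}$ is almost surely constant. The same then holds for every $U'$ in the class, since $U'$ occurs below $U$ with positive probability. Thus $F_{U'}(\zeta z)=F_{U'}(\zeta)F_{U'}(z)$, and the expansion at $\zeta$ follows from the one at $1$. Finally, $F_U$ is singular at $1$, so $|w_U|$ takes two different values $\ell$ and $\ell'$. Since $\zeta^{\ell-\ell'}=1$, only finitely many roots of unity $\zeta$ can arise. $\square$

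Suppose that $f$ is analytic in the disk and is a quotient of tame functions with period $q$. Then $f$ is meromorphic in $s_\zeta$ at each $q$-th root of unity $\zeta$, and meromorphic in $z$ at the other points of the circle. On the radius $z=x\zeta$ we have $s_\zeta=\sqrt{1-x}$. This gives two tests:
\begin{enumerate}
\item[(T1)] If $f(x\zeta)=O((1-x)^{-1/2})$ for every $|\zeta|=1$, then the only singularities of $f$ on the circle are at $q$-th roots of unity, and any poles in $s_\zeta$ are simple.
\item[(T2)] If $f(x\zeta)=o((1-x)^{-1/2})$ for every $|\zeta|=1$, then $f$ is tame.
\end{enumerate}

\section{General proof of the classification}
\label{ProofApp}

\subsection{Splitting at the last common ancestor}

For real functions $f,g$ on letters, let $P_{fg}(z)=\sum_{d\ge1}z^d\langle f(X_0)g(X_d)\rangle$. By Lemma 1,
\begin{equation}
P_{fg}(z)=\sum_\sigma\nu_\sigma\,\E\sum_{i<j}f(w_{\sigma,i})\,g(w_{\sigma,j})\,z^{j-i},
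\end{equation}
where the inner sum is over intervals $[i,j]$ owned by $w_\sigma$.

Each of the two letters is written by the rule at some node. At the last common ancestor of these nodes, the letters lie in two different items, which are not variables of the same child. Call such a pair of items a {\it fork}. The lowest strand containing both items is the owner of $[i,j]$. In a PCFG it belongs to the node of the fork, but in an MCFG it may be higher up.

Give each end of a fork a type. If the item is a letter, its type is that letter. If it is a variable, its type is $\alpha=(\tau,U)$, where $\tau$ is its slot and $U$ is the set of other slots of the same child whose strands lie between the two items. All of these slots are in $V$. Define
\begin{equation}
\begin{split}
R^f_\alpha(z)&=\E\sum_if(w_{\tau,i})\,z^{|w_\tau|-i+|w_U|},\\
L^g_\alpha(z)&=\E\sum_jg(w_{\tau,j})\,z^{j-1+|w_U|}.
\end{split}
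\end{equation}
For a letter $a$, put $R^f_a=f(a)$ and $L^g_a=g(a)$. Also define
\begin{equation}
T_{\alpha\beta}(z)=\sum_\sigma\nu_\sigma\,\E\sum z^{1+t},
\end{equation}
where the inner sum is over forks with end types $\alpha,\beta$ that are owned by $w_\sigma$. Here $t$ counts the letters between the two items that are not generated by the children at the ends.

The subtrees of these children are independent of each other and of the rest of the derivation, and the rest determines $t$, the types and the owner. Hence, for $|z|<1$,
\begin{equation}
P_{fg}(z)=\sum_{\alpha\beta}R^f_\alpha(z)\,T_{\alpha\beta}(z)\,L^g_\beta(z).
\label{ForkEq}
\end{equation}
In Chomsky normal form, $U$ is always empty and $\mat T=z\mat Q$, which is equation~(\ref{PairEq}).

\subsection{The three factors}

First, $|R^f_\alpha(z)|\le\|f\|_\infty\Lambda_\tau(|z|)$, and likewise for $L^g_\alpha$.

Second, $\mat T$ is bounded on the closed disk. Let $\phi_n(\sigma)$ be the expected number of pairs of items that belong to a single node at depth $n$ and both lie in $w_\sigma$. Let $\psi_n(\sigma)$ count those among them that are owned by $w_\sigma$. Every other such pair lies in one child strand, so $\phi_n=\psi_n+\mat N\phi_{n-1}$, with $\phi_{-1}=0$. A node that contributes has a strand in $w_\sigma$, so $\phi_n\le r^2\mat N^n\mat 1$. Using $\n\mat N=\n$, we find
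\begin{equation}
\sum_{j\le n}\n\cdot\psi_j=\n\cdot\phi_n\le r^2\,\n\cdot\mat 1.
\end{equation}
Thus $\sum_{\alpha\beta}T_{\alpha\beta}(1)\le r^2\,\n\cdot\mat 1$, and the coefficients of $\mat T$ are nonnegative.

Third, all three factors are rational functions of $z$ and the $F_U$ with $U\subseteq V$. By linearity, take $f$ and $g$ to be indicators. Follow the path of nodes from the root down to the marked letter (for $R$ and $L$) or to the fork (for $T$). At each node, record as a state the slots containing the marks, and the set of other slots whose strands count in full toward the exponent of $z$. For $T$, the two marks share a slot at the root and occupy different slots at every later node of the path.

The next state is determined by the present one, the rule, and the variables through which the path continues. Such a step contributes the rule probability, a power of $z$ for the counted template letters, and a factor $F_U(z)$ for each child off the path, where $U$ is its set of counted slots. The last step, which selects the letter or the fork, has the same form, except that the children at the ends of a fork contribute no factor.

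Each series therefore has the form $\mat e^t\sum_n\mat H(z)^n\mat e'(z)$, with finitely many states. The vector $\mat e\ge0$ is constant, and the entries of $\mat H$ and $\mat e'$ are polynomials in $z$ and the $F_U$ with nonnegative coefficients. Discard the states that lie on no complete path. The series converges for $0<z<1$ by the two bounds above, so $\mat H(z)$ has spectral radius less than one there, and hence throughout the open disk. Cramer's rule now proves the claim.

By Lemma 2, all three factors are quotients of tame functions. Test (T2) shows that $\mat T$ is tame. By equation~(\ref{MassEq}), test (T1) applies to $R^f_\alpha$ and $L^g_\alpha$.

\subsection{The cancellation}

{\bf Lemma 3}: Suppose that $I(d)\to0$ and $\sum_a\mu_ag(a)=0$. Then $L^g_\alpha$ and $R^g_\alpha$ are tame.

{\it Proof.} Let $\alpha=(\tau,U)$, write $w=w_\tau$, and take $z=x\zeta$ with $|\zeta|=1$. Since $|z|^{|w_U|}\le1$,
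\begin{equation}
|L^g_\alpha(z)|\le\E\Big|\sum_jg(w_j)\,z^{j-1}\Big|.
\end{equation}
For a fixed $m$, define a function on words of length $m$ by
\begin{equation}
\gamma_m(a_0\cdots a_{m-1})=\Big|\frac1m\sum_{i=0}^{m-1}\zeta^ig(a_i)\Big|.
\end{equation}
Expanding the square writes $\langle\gamma_m^2\rangle$ as an average of $m^2$ covariances times phases. The covariances tend to zero with the separation, so $\langle\gamma_m\rangle\le\langle\gamma_m^2\rangle^{1/2}\to0$ as $m\to\infty$.

Now cover $w$ with all its windows of length $m$, giving each the weight $1/m$. This reproduces the sum over $j$, apart from at most $2m$ terms at the ends. Inside each window, replace $z^i$ by $\zeta^i$. The error is at most $m(1-x)\|g\|_\infty x^{j-1}$ for the window starting at $j$. Hence
\begin{equation}
\begin{split}
\Big|\sum_jg(w_j)z^{j-1}\Big|\le{}&\sum_jx^{j-1}\gamma_m(w_j\cdots w_{j+m-1})\\
&+3m\|g\|_\infty.
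\end{split}
\end{equation}
Sort the windows by their owners, whose slots $\sigma$ all lie in $V$. If the owner has offset $t$, then $x^{j-1}\le x^t$. The expectation of the sum on the right is therefore at most $\sum_{\sigma\in V}K^w_\sigma(x)h_\sigma(\gamma_m)$.

Equation~(\ref{CountEq}) gives $K^w_\sigma(x)\le c_0\Lambda_\tau(x)$. Every term of equation~(\ref{DensityEq}) is nonnegative for $\gamma=\gamma_m$, so $h_\sigma(\gamma_m)\le\langle\gamma_m\rangle/\nu_\sigma$. Together with equation~(\ref{MassEq}), this yields
\begin{equation}
\limsup_{x\uparrow1}\sqrt{1-x}\;|L^g_\alpha(x\zeta)|\le c_1\langle\gamma_m\rangle,
\end{equation}
where $c_1$ does not depend on $m$. Letting $m\to\infty$ shows that the left side is zero, and (T2) applies. Reading all strings from right to left gives the same result for $R^g_\alpha$. $\square$

\subsection{Reading off the exponents}

Choose $q$ to be a common period of the $F_U$ with $U\subseteq V$. For $1\le d_0\le q$, the coefficients of $P_{fg}$ in the residue class $d_0$ are generated by
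\begin{equation}
\frac{z^{-d_0}}{q}\sum_{\zeta^q=1}\zeta^{-d_0}P_{fg}(\zeta z),
\label{SectionEq}
\end{equation}
regarded as a power series in $y=z^q$. Its only possible singularity on the unit circle is $y=1$. There, $\sqrt{1-z}$ equals $\sqrt{1-y}$ times a nonvanishing analytic function.

For arbitrary $f$ and $g$, equation~(\ref{ForkEq}) and (T1) show that (\ref{SectionEq}) has at most a double pole in $\sqrt{1-y}$. By the transfer theorem, $\mat P_d$, and with it $I(d)$, converges along each residue class.

Suppose that $I(d)\to0$, and take $f=1_a-\mu_a$ and $g=1_b-\mu_b$. Then $P_{fg}(z)=\sum_dC_d(a,b)z^d$, which is tame by Lemma 3. So the matrix formed from (\ref{SectionEq}) is a power series in $\sqrt{1-y}$ with no negative powers.

If this series has no odd term, $\mat C_d$ is exponentially small on the class, and so is $I(d)$. Otherwise its first odd term has degree $2n-1$ with $n\ge1$. Equation~(\ref{TransferEq}) then gives $\mat C_d=\mat B'd^{-n-1/2}+O(d^{-n-3/2})$ on the class, with $\mat B'\ne0$. Inserting this in equation~(\ref{TaylorEq}) gives $I(d)=c\,d^{-(2n+1)}[1+O(1/d)]$ with $c>0$.

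Finally, a tame function either has a branch point on the circle or is analytic in a larger disk. The second alternative holds exactly when its coefficients are exponentially small. This completes the proof of Theorems 1 and 2.

\section{Long sentences}
\label{LongApp}

Here we prove Theorem 4. Let $Z_A(z)$ be the total weight of the trees rooted at $A$, with a factor $z$ for each letter. With positive weights, the $Z_A$ solve a nonlinear, strongly connected, aperiodic polynomial system.

The Drmota--Lalley--Woods theorem, in its version with parameters \cite{drmota,fs}, states the following for such a system. The $Z_A$ have a common finite radius of convergence $\rho$, which is their only singularity of that modulus. Near $\rho$, they are convergent series in $\sqrt{1-z/\rho}$ with negative linear coefficient, and the Jacobian at $\rho$ has spectral radius one. Both $\rho$ and these series depend analytically on the weights.

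Following the standard renormalization \cite{chi}, multiply the weight of $A\to BC$ by $Z_B(\rho)Z_C(\rho)/Z_A(\rho)$, and that of $A\to a$ by $\rho/Z_A(\rho)$. This gives a consistent PCFG with the same distribution of sentences at each fixed length. It has
\begin{equation}
F_A(z)=\frac{Z_A(\rho z)}{Z_A(\rho)}=1-c_As+\cdots,\qquad c_A>0,
\end{equation}
so it is critical. Its mean matrix $\mat M=\mat N$ is positive with spectral radius one. Let $\mat u$ and $\mat v$ be its right and left Perron vectors.

Consider $\mat M_L$, $\mat M_R$ and the Jacobian
\begin{equation}
J_{AB}(z)=\sum_C\big[p(A\to BC)+p(A\to CB)\big]F_C(z).
\end{equation}
Each equals $\mat M$ at $s=0$ and has a strictly negative first-order term in $s$. Its Perron eigenvalue is therefore $1-\kappa s+O(s^2)$ with $\kappa>0$. So each of the three resolvents has a simple pole in $s$, with residue a positive multiple of $\mat u\mat v^t$. After multiplication by $s$, it is jointly analytic in $s$ and the weights. Elsewhere on the unit circle $|F_C|<1$, since the lengths $1$ and $2$ both occur, and so the resolvents are analytic there.

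\subsection{Convergence of window frequencies}

Write $f[\ell]$ for the coefficient of $z^\ell$ in $f$. The function $\Omega_A=[(1-\mat J)^{-1}]_{SA}$ generates the derivations from $S$ with one unexpanded node $A$. The transfer theorem gives $\Omega_A[\ell]\sim c\,v_A\ell^{-1/2}$, and $F_A[\ell]$ is asymptotic to a positive multiple of $\ell^{-3/2}$.

Let $0\le\gamma\le1$ be a function on words of length $m$. Let $h_A(\gamma;j)\le2mF_A[j]$ be the part of $h_A(\gamma)$ that comes from trees with $j$ letters. Sorting windows by their owners, the expected sum of $\gamma$ per letter in a sentence of length $\ell$ is
\begin{equation}
\sum_A\sum_{j\le\ell}\frac{\Omega_A[\ell-j]}{\ell\,F_S[\ell]}\,h_A(\gamma;j).
\end{equation}
The terms with $j>\ell/2$ total $O(\ell^{-1/2})$. For $j\le\ell/2$, the fraction is uniformly bounded, and for fixed $j$ it tends to $c'v_A$. By dominated convergence, the limit is $c'\sum_Av_Ah_A(\gamma)$.

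Since $\mat M$ is positive, the vector $\n$ of Lemma 1 is a multiple of $\mat v$. Both formulas give $1$ for $m=1$ and $\gamma=1$, so $c'\mat v=\n$. The limit is thus $\langle\gamma\rangle$.

\subsection{The generic exponent}

By equations~(\ref{PairEq}) and~(\ref{ResolventEq}), the only singularity of $\mat P(z)$ on the unit circle is $z=1$, and the coefficient of $s^{-2}$ has rank at most one. Hence $\mat P_d$ converges to a matrix of rank one with marginals $\m$, which must be $\m\m^t$. So $I(d)\to0$, and by Lemma 3 there is no $s^{-1}$ term. Equation~(\ref{TransferEq}) gives
\begin{equation}
\mat C_d=-\frac{\mat B}{2\sqrt\pi}\,d^{-3/2}+O(d^{-5/2}),
\end{equation}
and equation~(\ref{GenericEq}) follows from equation~(\ref{TaylorEq}).

The vector $\n$ is a normalized Perron vector, so it is analytic in the weights. Therefore $s^2\mat P$ is jointly analytic in $s$ and the weights, and $\mat B$ is real analytic on the connected set of positive weights.

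It remains to see that $\mat B$ is not identically zero. For two nonterminals and two letters, the grammar of Section~\ref{SimpleSec} has positive weights and $\mat B\ne0$. To obtain larger sizes, split a nonterminal or a letter into identical copies, chosen uniformly whenever it is produced. Identifying the copies recovers the original statistics, so $\mat B$ remains nonzero. A real analytic function that is not identically zero on a connected open set vanishes only on a set of measure zero. This proves Theorem 4.

\end{document}
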